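# On the Number of Integral Forms of a Specht Module

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number $j(\lambda)$ of isomorphism classes of $\mathbb Z$-forms of the simple $\mathbb Q\mathfrak S_n$-module labelled by an arbitrary partition $\lambda$. If the rows below the first are fixed, then $j(\lambda)$ agrees, up to bounded factors, with a product of divisor functions of hook lengths, and we describe how every local factor depends on $n$. In general, $j(\lambda)\ge\exp(k^{1/9})$ once $k=n-\max(\lambda_1,\lambda_1')$ is large. These results characterize the families of Specht modules with boundedly many forms. Finally, for every prime $p$, almost every Specht module has at least $\exp(\exp(cn))$ classes of $\mathbb Z_p$-forms.

**Keywords:** integral form, Jordan–Zassenhaus, Specht module, tilting module, Rouquier block

**MR Subject Classification:** 20C10, 20C11, 20C30, 20C08

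## 1 Introduction

By the Jordan–Zassenhaus Theorem, the invariant lattices in a rational representation of a finite group fall into finitely many isomorphism classes. The theorem does not say how many, and the answer is known for few infinite families of simple modules.

For a partition $\lambda$ of $n$, let $j(\lambda)$ be the number of isomorphism classes of $\mathbb Z$-forms of the Specht module $S^\lambda_{\mathbb Q}$. Let $h_p(\lambda)$ be the corresponding number for $S^\lambda_{\mathbb Q_p}$ over $\mathbb Z_p$. Plesken [Pl] and Craig [Cr] proved that $j(n-1,1)$ is the number $d(n)$ of divisors of $n$. Danz and Hofmann [DH] treated all hook partitions at odd primes, and $(n-2,1^2)$ at the prime $2$ when $4\nmid n$. For general $\lambda$, a theorem of Kleshchev and Premet [KP] says that $j(\lambda)=1$ only for $(n)$ and $(1^n)$.

Our aim is to describe the size of $j(\lambda)$ for partitions of arbitrary shape. The first result extends the divisor formula of Plesken and Craig to all partitions with a long first row. Write $\mu[n]:=(n-|\mu|,\mu_1,\mu_2,\dots)$.

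**1.1 Theorem.** *Let $\mu$ be a partition of $k\ge1$, and put $c_i:=k+i-1-\mu_i'$ for $1\le i\le\mu_1$. Let $n$ range over the integers greater than $4k$.*

*(a) If $p>k$, then $h_p(\mu[n])=\prod_i(1+\nu_p(n-c_i))$.*

*(b) For every prime $p$ there are integers $N\geq 1$, $a_i\ge1$ and $b_i$, depending only on $\mu$ and $p$, such that*
$$h_p(\mu[n])=a_i\,\nu_p(n-c_i)+b_i\qquad\text{whenever } n\equiv c_i \pmod{p^N},$$
*and such that $h_p(\mu[n])$ is constant on each of the other residue classes modulo $p^N$.*

*(c) There is a constant $C=C(\mu)$ such that*
$$C^{-1}\prod_{i=1}^{\mu_1}d(n-c_i)\ \le\ j(\mu[n])\ \le\ C\prod_{i=1}^{\mu_1}d(n-c_i).$$

The number $n-c_i$ is the hook length of the node $(1,i)$. For $\mu=(1^k)$ only $c_1=0$ occurs. Thus the linear dependence on $\nu_2(n)$ conjectured in [DH] for $k=2,3$ holds for every $k$ when $\nu_2(n)$ is large. We do not compute the coefficients $a_i,b_i$. Part (a) is a quick consequence of a theorem of Künzer and Nebe [KN]. The substance of Theorem 1.1 lies at the primes $p\le k$, where the decomposition numbers are in general unknown.

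Call $n-\max(\lambda_1,\lambda_1')$ the *depth* of $\lambda$. Our second result is uniform in $n$.

**1.2 Theorem.** *There is an absolute constant $k_0$ such that $j(\lambda)\ge\exp(k^{1/9})$ for every partition $\lambda$ of depth $k\ge k_0$.*

Denote the hook lengths of $\lambda$ by $H_{ab}$. Since $j(\lambda)=j(\lambda')$, the following corollary determines all families of Specht modules with boundedly many forms.

**1.3 Corollary.** *Let $\mathcal X$ be a set of partitions with $\lambda_1\ge\lambda_1'$. Then $j$ is bounded on $\mathcal X$ if and only if both $|\lambda|-\lambda_1$ and $\prod_{i\le\lambda_2}d(H_{1i})$ are bounded on $\mathcal X$.*

A typical Specht module has doubly exponentially many forms, already at a single prime.

**1.4 Theorem.** *Let $p$ be a prime. Choose a partition $\lambda$ of $n$ either uniformly or according to Plancherel measure. There is a constant $c=c(p)>0$ such that, with probability tending to $1$,*
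$$\exp(\exp(cn))\ \le\ h_p(\lambda)\ \le\ j(\lambda)\ \le\ \exp(\exp(n\log n)).$$
*The lower bound also holds for the number of submodules of $S^\lambda_{\mathbb F_p}$.*

So $\log\log j(\lambda)=n^{1+o(1)}$ for almost all $\lambda$. We do not know whether the factor $\log n$ can be removed, and we have not optimized the exponent in Theorem 1.2.

The proof of Theorem 1.1 starts from an idea of Harman [Ha], who used integer-valued structure constants and Ringel duality to prove periodicity in $n$ over a field. Lattices are not determined by their reductions, so we deform his construction over $\mathbb Z_p[[u]]$ and analyse it to first order in $u$. The chains of partitions that appear are those describing the blocks of Deligne's category [CO].

For Theorems 1.2 and 1.4 we produce lattices from semisimple layers of Specht modules for Hecke algebras in characteristic zero. We find large layers by inducing to Rouquier blocks, a technique used by Fayers and Lyle [FL] to prove reducibility.

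Section 2 contains preliminaries, and Section 3 counts lattices in a family of orders. Section 4 treats partitions with a long first row. Section 5 makes the connection with Hecke algebras, which is applied to partitions of large depth in Section 6 and to typical partitions in Section 7. The main results are deduced in Section 8.

## 2 Preliminaries on lattices and partitions

We use the notation of [Ja] for Specht modules. Logarithms are natural unless a base is shown.

**2.1 Lattices.** Two full lattices in an absolutely simple module are isomorphic if and only if they are scalar multiples of each other. One has $j(\lambda)=\prod_p h_p(\lambda)$; see [DH, Section 3]. If $L$ is a $\mathbb Z_p$-form, then the lattices $L'$ with $pL\subsetneq L'\subseteq L$ are pairwise non-isomorphic. Hence $h_p(\lambda)$ is at least the number of non-zero submodules of $S^\lambda_{\mathbb F_p}$.

**2.2 Lemma.** *For every partition $\lambda$ of $n$, one has $j(\lambda)\le(n!)^{n!}$.*

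*Proof.* Let $L=S^\lambda_{\mathbb Z}$, of rank $f$. By Fourier inversion, the image of $\mathbb Z\mathfrak S_n$ in $\operatorname{End}_{\mathbb Z}(L)$ contains $n!\operatorname{End}_{\mathbb Z}(L)$. Every form is isomorphic to a sublattice $L'\subseteq L$ that lies in no $mL$ with $m>1$. Then $\operatorname{End}_{\mathbb Z}(L)L'=L$, so $n!L\subseteq L'$. The group $L/n!L$ has at most $(n!)^{f^2}$ subgroups, and $f^2\le n!$. ∎

**2.3 Beads.** The *beads* of $\lambda$ are the integers $\beta_i:=\lambda_i-i$ for $i\ge1$. The other integers are its *holes*. Nodes correspond to pairs consisting of a bead and a smaller hole, and the hook length is their difference.

Given $p$, we place the integer $pX+i$, where $0\le i<p$, in row $X$ of runner $i$. The beads and holes on runner $i$ determine a partition $\lambda^{(i)}$, whose parts count the holes preceding each bead. The *$p$-weight* of $\lambda$ is $\sum_i|\lambda^{(i)}|$.

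An *$i$-node* is a node $(a,b)$ with $b-a\equiv i\pmod p$. Let $\lambda^{+i}$ be obtained from $\lambda$ by adding all addable $i$-nodes, and $\lambda^{-i}$ by removing all removable $i$-nodes. To obtain $\lambda^{+i}$, one moves a bead from $x-1$ to $x$ for every $x\equiv i\pmod p$ for which this is possible.

We also need a standard lifting lemma.

**2.4 Lemma.** *Let $R$ be a complete noetherian local ring, and let $B$ be an $R$-algebra that is free of finite rank. Denote reduction modulo the maximal ideal by a bar, and call a $B$-module a lattice if it is $R$-free of finite rank.*

*(a) Every finite-dimensional $\bar B$-module $Z$ with $\operatorname{Ext}^2(Z,Z)=0$ is the reduction of a lattice.*

*(b) Let $X,Y$ be lattices with $\operatorname{Ext}^1(\bar X,\bar Y)=0$. Then $\operatorname{Hom}_B(X,Y)$ is $R$-free and commutes with every change of the base ring, and $\operatorname{Ext}^1(X,Y)$ vanishes after every such change. In particular, a module without self-extensions has at most one lift up to isomorphism.*

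*Proof.* The obstructions to lifting $Z$ modulo successive powers of the maximal ideal lie in sums of copies of $\operatorname{Ext}^2(Z,Z)$. This gives (a).

For (b), apply $\operatorname{Hom}_B(-,Y)$ to a free resolution of $X$ by modules of finite rank. The result is a complex $C^\bullet$ of free $R$-modules that computes Ext after any base change. After removing contractible summands, we may assume that $C^0\to C^1\to C^2$ reduces to zero maps. The hypothesis then gives $C^1=0$. ∎

## 3 Lattices in a family of orders

Put $R:=\mathbb Z_p[[u]]$ and $\mathcal O:=\mathbb Q_p[[u]]$. Let $A$ be an $R$-subalgebra of $\operatorname{Mat}_f(R)$. For $x\in p\mathbb Z_p$, let $A(x)$ be its image under $u\mapsto x$. Let $h(x)$ be the number of $A(x)$-stable full lattices in $\mathbb Q_p^f$, up to scalars.

**3.1 Proposition.** *(a) If $\mathcal OA=\operatorname{Mat}_f(\mathcal O)$, then $h$ is constant near $0$.*

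*(b) Suppose that $\mathcal OA=\{g\in\operatorname{Mat}_f(\mathcal O):g(0)U\subseteq U\}$ for a subspace $0\ne U\subsetneq\mathbb Q_p^f$. Then there are integers $a\ge1$ and $b$ such that $h(x)=a\,\nu_p(x)+b$ for all $x\ne0$ near $0$.*

*Proof.* (a) For some $C$, the module $A(0)$ contains $p^C\operatorname{Mat}_f(\mathbb Z_p)$. If $p^{C+1}\mid x$, then $A(x)+pA(0)=A(0)$. Hence $A(x)=A(0)$ by Nakayama's Lemma.

(b) After conjugating in $\operatorname{GL}_f(\mathbb Z_p)$, we have $\mathbb Q_p^f=U\oplus U'$ with coordinate subspaces $U,U'$. The elements of $A$ have the block form $\left(\begin{smallmatrix}\alpha&\beta\\u\gamma&\delta\end{smallmatrix}\right)$, where $\alpha,\beta,\gamma,\delta$ have entries in $R$.

Let $\Omega(x)\subseteq\mathbb Z_p^{f^2}$ be the set of values at $x$ of these quadruples $(\alpha,\beta,\gamma,\delta)$. By hypothesis, $\Omega:=\Omega(0)$ contains $p^C\mathbb Z_p^{f^2}$ for some $C\ge1$. As in (a), we get $\Omega(x)=\Omega$ when $p^{C+1}\mid x$.

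Call a lattice *normalized* if each of its projections to $U$ and $U'$ lies in $\mathbb Z_p^f$ but not in $p\mathbb Z_p^f$. For $y,z\in\mathbb Q_p$, let $G(y,z)$ be the number of normalized lattices stable under all matrices
$$\begin{pmatrix}\alpha&y\beta\\z\gamma&\delta\end{pmatrix},\qquad(\alpha,\beta,\gamma,\delta)\in\Omega .$$
Up to scalars, each lattice can be written uniquely as $\operatorname{diag}(1,p^i)L$ with $i\in\mathbb Z$ and $L$ normalized. Therefore
$$h(x)=\sum_{i\in\mathbb Z}G(p^i,xp^{-i}).$$

Using elements of $p^C\mathbb Z_p^{f^2}$ with only one non-zero block, we see that a lattice counted by $G(y,z)$ lies between $p^C\mathbb Z_p^f$ and $\mathbb Z_p^f$, and that it can exist only if $y,z\in p^{-C}\mathbb Z_p$. Hence $G(y,z)$ is finite and depends only on $y$ and $z$ modulo $p^C\mathbb Z_p$. Conjugation by $\operatorname{diag}(1,v)$ gives $G(y,z)=G(vy,v^{-1}z)$ for every unit $v$. For $\nu_p(x)\ge2C$ it follows that
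$$h(x)=(\nu_p(x)-2C+1)\,G(0,0)+\sum_{i=-C}^{C-1}\bigl(G(p^i,0)+G(0,p^i)\bigr).$$
Finally, $G(0,0)\ge1$, since it counts $\mathbb Z_p^f$. ∎

## 4 The case of a long first row

Throughout this section, $\mu$ is a partition of $k\ge1$, $p$ is a prime, and $n>4k$.

**4.1 Proposition.** *If $p>k$, then $h_p(\mu[n])=\prod_i(1+\nu_p(n-c_i))$.*

*Proof.* Let $S=S^{\mu[n]}_{\mathbb Z_p}$, and let $S^\#$ be its dual lattice for the standard bilinear form. Every isomorphism class contains exactly one lattice $L$ with $\langle L,S\rangle=\mathbb Z_p$. The identity $\kappa_tx=\langle x,e_t\rangle e_t$ underlying the Submodule Theorem [Ja, Section 4] shows that $S\subseteq L\subseteq S^\#$. Conversely, every such intermediate lattice satisfies $\langle L,S\rangle=\mathbb Z_p$, because $\mu[n]$ is $p$-regular. Thus $h_p(\mu[n])$ is the number of submodules of $Q:=S^\#/S$.

The $c_i$ are distinct and differ by less than $k$, so $p$ divides at most one $n-c_i$. We use the theorem of Künzer and Nebe [KN, Section 0.3]. If $p$ divides none, then $S/pS$ is simple, so $Q=0$. If $v:=\nu_p(n-c_i)>0$, then $S/pS$ has two composition factors, lying in Jantzen layers $0$ and $v$. In that case $Q$ is free over $\mathbb Z/p^v\mathbb Z$ and $Q/pQ$ is simple. Its submodules are then the $v+1$ modules $p^lQ$. ∎

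From now on $p$ is arbitrary.

**4.2 Permutation modules.** Put $K:=2k$, and let $\Pi$ be the set of partitions of size at most $K$. Order $\Pi$ by dominance of the partitions $\tau[n]$. This order does not depend on $n$, and $\tau[n]$ is $p$-regular if and only if $\tau$ is. Set
$$M_n:=\bigoplus_{\tau\in\Pi}M^{\tau[n]}_{\mathbb Z_p},\qquad B_n:=\operatorname{End}_{\mathbb Z_p\mathfrak S_n}(M_n).$$
Let $\xi_\tau\in B_n$ be the projection onto the summand labelled by $\tau$.

Let $E=\mathbb Z_p^n$, and let $\mathcal S=\operatorname{End}_{\mathfrak S_n}(E^{\otimes n})$ be the Schur algebra. Then $B_n=\xi\mathcal S\xi$ and $M_n=\xi E^{\otimes n}$, where $\xi$ is the sum of the weight idempotents of the $\tau[n]$. These weights form an upper set of partitions for dominance.

Consequently $\bar B_n$ is quasi-hereditary, and its standard, costandard and indecomposable tilting modules are the truncations by $\xi$ of those of $\bar{\mathcal S}$; see [Do, A3.11, A4.5]. The indecomposable summands of $\bar E^{\otimes n}$ are the tilting modules with $p$-regular highest weight [Er, Section 4]. Hence $\bar M_n$ is tilting, and its indecomposable summands are labelled by the $p$-regular elements of $\Pi$.

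If $X$ has a standard filtration and $Y$ a costandard filtration, then
$$\operatorname{Hom}_{\bar{\mathcal S}}(X,Y)\to\operatorname{Hom}_{\bar B_n}(\xi X,\xi Y)$$
is onto. Indeed, exactness reduces this to one standard and one costandard module. Taking $X=Y=\bar E^{\otimes n}$ and using Nakayama's Lemma, we find that
$$\mathbb Z_p\mathfrak S_n\longrightarrow\operatorname{End}_{B_n}(M_n)\quad\text{is surjective.}\tag{1}$$

**4.3 Varying $n$.** The algebra $B_n$ has a basis indexed by the orbits on pairs of tabloids. An orbit is described by the sizes of the intersections of rows. Omitting the intersection of the two first rows gives an index set independent of $n$.

A structure constant counts tabloids in prescribed positions relative to two given ones. At most $2K$ points lie outside the intersection of the two given first rows. Among the remaining points, at most $K$ are placed outside the first row of the new tabloid. So each structure constant is an integer-valued polynomial in $n$ with coefficients in $\frac1{K!}\mathbb Z$; compare [Ha, Section 2].

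Fix $t\in\mathbb Z_p$ and put $e:=\nu_p(K!)$. Substituting $t+p^eu$ for $n$ defines an algebra $B$ that is free over $R=\mathbb Z_p[[u]]$. Let
$$\mathcal N:=\{n>4k:n\equiv t\pmod{p^{e+1}}\},\qquad u_n:=(n-t)/p^e .$$
For $n\in\mathcal N$, the specialization of $B$ at $u=u_n$ is $B_n$. All these algebras have the same reduction $\bar B$, with the same idempotents $\xi_\tau$. These idempotents determine the labels of the simple modules, so the quasi-hereditary structures also agree.

The dimension $f^{\tau[n]}$ of $S^{\tau[n]}_{\mathbb Q}$ is a polynomial in $n$ of degree $|\tau|$. We can therefore choose $n_0\in\mathcal N$ such that
$$f^{\tau[n_0]}>f^{\sigma[n_0]}\qquad\text{for all }\tau,\sigma\in\Pi\text{ with }|\tau|>|\sigma|.\tag{2}$$
By Lemma 2.4, the standard and costandard $\bar B$-modules lift to $B$-lattices $\Delta(\tau)$ and $\nabla(\tau)$, and $\bar M_{n_0}$ lifts to a $B$-lattice $T$. The module $\operatorname{Hom}_B(\Delta(\mu),T)$ is $R$-free, say of rank $f$. Let $A\subseteq\operatorname{Mat}_f(R)$ be the image of $\operatorname{End}_B(T)$ acting on it, and define $h$ as in Section 3.

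**4.4 Proposition.** *For $n\in\mathcal N$, one has $h_p(\mu[n])=h(u_n)$.*

*Proof.* Let $T_n$ and $\Delta_n$ be the specializations of $T$ and $\Delta(\mu)$ at $u_n$. By uniqueness of lifts, $\Delta_n$ is the truncation of the integral Weyl module of highest weight $\mu[n]$. By Schur–Weyl duality, $\operatorname{Hom}(\Delta_n,M_n)$ is therefore a form of $S^{\mu[n]}_{\mathbb Q_p}$.

Each of $\bar T_n$ and $\bar M_n$ is a summand of a sum of copies of the other. The relevant injections and retractions lift by Lemma 2.4, so the same holds for $T_n$ and $M_n$. Their endomorphism rings are thus Morita equivalent, by an equivalence taking $\operatorname{Hom}(\Delta_n,M_n)$ to $\operatorname{Hom}(\Delta_n,T_n)$. Now apply (1) and Lemma 2.4(b). ∎

It remains to determine $\mathcal OA$. For this purpose we extend scalars from $R$ to $\mathcal O$, keeping the same notation.

A finite projective algebra with given modules $\Delta(\tau)$, projective over the base ring, is split quasi-hereditary if this holds modulo each maximal ideal. The property is preserved by base change [Ro, Proposition 4.14, Theorem 4.15]. Thus $B$ is split quasi-hereditary over $\mathcal O$, and so is $B/uB$ over $\mathbb Q_p$. By Lemma 2.4(b) and the Ext criteria for standard and costandard filtrations, the $\nabla(\tau)/u\nabla(\tau)$ are the costandard modules and $T/uT$ is tilting. Let $L(\tau)$ be the simple $B/uB$-modules.

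**4.5 Chains.** For a partition $\tau$, put
$$\beta(\tau):=\{\tau_i-i-1:i\ge1\},\qquad x(\tau):=t-|\tau|-1 .$$
Thus $\beta(\tau)$ is the set of beads of $\tau[n]$ other than the first. Call $\tau$ *linked* if $x(\tau)\in\mathbb Z\setminus\beta(\tau)$.

In that case write $\beta(\tau)\cup\{x(\tau)\}=\{x_1>x_2>\cdots\}$. Deleting $x_r$ gives $\beta(\tau^r)$ for a partition $\tau^r$ of size $t-1-x_r$, so that $x(\tau^r)=x_r$. Hence the linked elements of $\Pi$ fall into disjoint *chains* $\tau^1,\dots,\tau^\ell$ of strictly increasing size. For a given chain we write $\Delta_r,\nabla_r,L_r$ for the modules labelled by $\tau^r$.

**4.6 Lemma.** *A generator $\theta$ of $\operatorname{Hom}_B(\Delta(\tau),\nabla(\tau))$ is injective. It is bijective if $\tau$ is not linked or is the last element of its chain. If $\tau=\tau^r$ with $r<\ell$, then its cokernel is $L_{r+1}$.*

*Proof.* Choose $\theta$ over $R$. Its specialization at $u_n$ is the canonical injection of the integral Weyl module into the dual Weyl module, truncated by $\xi$. So the determinant $g_\alpha\in R$ of $\theta$ on $\xi_\alpha\Delta(\tau)$ is non-zero. Let $n\to\infty$ with $n\to t$ $p$-adically. Then
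$$\nu_p(g_\alpha(u_n))=\operatorname{ord}_u(g_\alpha)\,\nu_p(n-t)+O(1).\tag{3}$$

Let $\beta_1,\dots,\beta_n$ be the first $n$ beads of $\tau[n]$. By Jantzen's sum formula [Jz, II.8.19], the left side of (3) is the multiplicity of the weight $\alpha[n]$ in
$$\sum_{i<l}\ \sum_{0<m<\beta_i-\beta_l}\nu_p(m)\,\chi_{i,l,m}.$$
Here $\chi_{i,l,m}$ is obtained by replacing $\beta_i,\beta_l$ with $\beta_l+m,\beta_i-m$. It is zero if two entries coincide. Otherwise it is the Weyl character with these beads, multiplied by the sign of the sorting permutation.

We identify the terms that can be unbounded. If $i\ge2$, both new entries of a non-zero term are holes smaller than $\beta_2$. Hence $i,l,m$ are bounded.

If $i=1$, a term can contribute to the weight $\alpha[n]$ only when one new entry is at least $\beta_1-K$. The other new entry is then a hole at distance at most $K$ from $\beta_l$, so only boundedly many terms contribute. Either $m\le K$, or $m=\beta_1-y$ for a bounded hole $y>\beta_l$. In the second case,
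$$\nu_p(m)=\nu_p\bigl(n-t+x(\tau)-y\bigr),$$
which is bounded unless $y=x(\tau)$. The weight multiplicities involved do not depend on $n$.

Thus (3) is bounded if $\tau$ is not linked. If $\tau=\tau^r$, the unbounded terms have $y=x_r$ and $\beta_l=x_s$ with $r<s\le\ell$. The character of such a term is $(-1)^{s-r-1}$ times the Weyl character of $\tau^s[n]$.

Now $\operatorname{ord}_u(g_\alpha)$ is the length of $\xi_\alpha\operatorname{coker}\theta$. The matrix $(\dim\xi_\alpha L(\sigma))$ is unitriangular, so these lengths determine composition multiplicities. We conclude that
$$[\nabla_r/\Delta_r]=\sum_{s=r+1}^{\ell}(-1)^{s-r-1}[\Delta_s/u\Delta_s].$$

This is zero for $r=\ell$. Suppose that the lemma holds for $r+1$. Since the image of $\theta$ modulo $u$ is simple, we have $[\Delta_{r+1}/u\Delta_{r+1}]=[L_{r+1}]+[\nabla_{r+1}/\Delta_{r+1}]$. The displayed formula then gives $[\nabla_r/\Delta_r]=[L_{r+1}]$. ∎

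In particular, $B$ becomes split semisimple over the field of fractions of $\mathcal O$. Let $V_r$ be the simple module spanned by $\Delta_r$. For $r<\ell$, the reductions of $\Delta_r$ and $\nabla_r$ are uniserial of length two, with heads $L_r$ and $L_{r+1}$ respectively. Hence all lattices in $V_r$ occur in the chain
$$\cdots\supset\nabla_r\supset\Delta_r\supset u\nabla_r\supset u\Delta_r\supset\cdots.\tag{4}$$

**4.7 Lemma.** *For $1\le r<\ell$, the projective cover $P_{r+1}$ of $L_{r+1}$ lifts the indecomposable tilting $B/uB$-module labelled by $\tau^r$.*

*Proof.* By reciprocity there is an exact sequence
$$0\to\Delta_r\to P_{r+1}\to\Delta_{r+1}\to0 .$$
Let $Y$ be the intersection of $P_{r+1}$ with its rational component $V_{r+1}$. Then $P_{r+1}/Y$ is a lattice in $V_r$ with head $L_{r+1}$, so it is isomorphic to $\nabla_r$.

If $r+1=\ell$, then $Y\cong\nabla_\ell$, since $V_\ell$ has only one class of lattices. Otherwise consider $P_{r+1}/(Y\oplus\Delta_r)$. It is a non-zero quotient of both $\Delta_{r+1}$ and $\nabla_r$, so it has no composition factor $L_{r+2}$. By (4), the image of $Y$ in $\Delta_{r+1}$ is $u\nabla_{r+1}$. In both cases $P_{r+1}$ has a costandard filtration, as required. ∎

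**4.8 Proposition.** *The algebra $A$ satisfies the hypothesis of Proposition 3.1(b) if $t$ is one of the $c_i$. Otherwise it satisfies that of Proposition 3.1(a).*

*Proof.* By Lemmas 2.4, 4.6 and 4.7, every indecomposable summand of $T$ is a module $\Delta(\tau)$ with $\tau$ not linked, or one of $P_2,\dots,P_\ell,\Delta_\ell$ for some chain. For a given chain, let $m_1,\dots,m_\ell$ be the multiplicities of these modules, and put $m_0:=0$. Then
$$m_{r-1}+m_r=\operatorname{rk}\operatorname{Hom}_B(\Delta_r,T)=f^{\tau^r[n_0]} .$$
Thus $m_1>0$, and (2) gives $m_r\ge f^{\tau^r[n_0]}-f^{\tau^{r-1}[n_0]}>0$ for $r\ge2$.

The holes of $\mu[n]$ smaller than its second bead are the $\mu_1$ numbers $c_i-k-1$. Hence $t$ is one of the $c_i$ precisely when $\mu$ is linked and is not the first element of its chain.

If $t$ is not one of the $c_i$, then only one type of summand of $T$ receives a non-zero map from $\Delta(\mu)$, and the corresponding Hom module has rank one. So $\mathcal OA=\operatorname{Mat}_f(\mathcal O)$.

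Now let $\mu=\tau^s$ with $s\ge2$. The integers $x_{s+1}+1,\dots,x_s$ are among the $\mu_1$ holes just mentioned. Therefore $|\tau^{s+1}|\le k+\mu_1\le K$, so $s<\ell$. The summands receiving non-zero maps from $\Delta_s$ are $P_s$ and $P_{s+1}$, and both occur in $T$. The modules $\operatorname{Hom}(\Delta_s,P_s)$, $\operatorname{Hom}(\Delta_s,P_{s+1})$, $\operatorname{Hom}(P_s,P_{s+1})$ and $\operatorname{Hom}(P_{s+1},P_s)$ all have rank one.

Write $P_r=B\varepsilon_r$ with idempotents $\varepsilon_r$. By (4), $B\varepsilon_{s+1}\Delta_s=u\nabla_s$, and so
$$\varepsilon_sB\varepsilon_{s+1}B\varepsilon_s\Delta_s=u\,\varepsilon_s\Delta_s .$$
Thus a composite of generators $P_s\to P_{s+1}\to P_s$ acts on $\operatorname{Hom}(\Delta_s,P_s)$ as $u$ times a unit. One of these generators therefore acts by a unit, and the other by $u$ times a unit. In a suitable basis, $\mathcal OA$ consists of all $2\times2$ block matrices whose lower left block is divisible by $u$. ∎

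## 5 Lattices from Hecke algebras

**5.1 Graded decomposition numbers.** Let $\zeta$ be a primitive $p$-th root of unity, and put $F:=\mathbb Q_p(\zeta)$. Let $\mathcal H$ be the Hecke algebra of $\mathfrak S_n$ over $\mathbb Z_p[\zeta]$ with parameter $\zeta$. Modulo $\zeta-1$, it becomes $\mathbb F_p\mathfrak S_n$, and its Specht lattices become the modules $S^\lambda_{\mathbb F_p}$.

Denote the Specht modules of $F\mathcal H$ by $S^\lambda_\zeta$. Its simple modules $D^\sigma_\zeta$ are absolutely simple and are labelled by the $p$-regular partitions. Over both $F$ and $\mathbb F_p$, the multiplicity $[S^\lambda:D^\sigma]$ is zero unless $\sigma\trianglerighteq\lambda$, and it is one for $\sigma=\lambda$; see [DJ].

We use the following results of Brundan and Kleshchev [BK], with labels conjugated to match our conventions. The algebra $F\mathcal H$ and the above modules are graded. The sum over $n$ of the graded Grothendieck groups is the basic module of $U_q(\widehat{\mathfrak{sl}}_p)$. The simple modules give its dual canonical basis, and $\lambda\mapsto[S^\lambda_\zeta]$ is a homomorphism from the Fock space. The graded decomposition numbers $d_{\lambda\sigma}(q)$ are the coefficients of the canonical basis, and they lie in $q\mathbb N_0[q]$ for $\lambda\ne\sigma$.

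Define the *width* of $\lambda$ by
$$w_p(\lambda):=\text{the largest coefficient of }\sum_\sigma d_{\lambda\sigma}(q).$$

**5.2 Proposition.** *The module $S^\lambda_{\mathbb F_p}$ has at least $2^{w_p(\lambda)}$ submodules. In particular, $h_p(\lambda)\ge2^{w_p(\lambda)-1}$.*

*Proof.* The graded Cartan numbers are $\sum_\rho d_{\rho\sigma}(q)d_{\rho\tau}(q)$ by [HM], so they lie in $\delta_{\sigma\tau}+q\mathbb N_0[q]$. The basic algebra of $F\mathcal H$ is therefore non-negatively graded and semisimple in degree zero. Filtering by degree, we obtain submodules $Y\subseteq X\subseteq S^\lambda_\zeta$ with
$$X/Y\cong\bigoplus_{i=1}^l(D_\zeta^{\sigma^i})^{\oplus m_i},\qquad\sum_im_i=w_p(\lambda).$$
Number the distinct partitions $\sigma^i$ so that $\sigma^i\trianglerighteq\sigma^r$ implies $i\ge r$. Let $X_i\subseteq X$ be the preimage of the $i$-th isotypic component.

Lift a primitive idempotent belonging to $D^{\sigma^i}_{\mathbb F_p}$ to an idempotent $\varepsilon_i\in\mathcal H$. Then $\dim\varepsilon_iS^\rho_\zeta=[S^\rho_{\mathbb F_p}:D^{\sigma^i}_{\mathbb F_p}]$. By triangularity, $\varepsilon_iD^{\sigma^i}_\zeta$ has dimension one, and $\varepsilon_iD^{\sigma^r}_\zeta=0$ for $r>i$.

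For a subspace $Z\subseteq S^\lambda_\zeta$, let $\bar Z\subseteq S^\lambda_{\mathbb F_p}$ be the reduction of its intersection with the Specht lattice. If $Z$ is a submodule, then so is $\bar Z$, and $\varepsilon_i\bar Z=\overline{\varepsilon_iZ}$.

Starting from $Z_0:=Y$, we choose submodules $Z_i$ with $Z_{i-1}\subseteq Z_i\subseteq Z_{i-1}+X_i$. Given $Z_{i-1}$, the map $Z_i\mapsto\varepsilon_iZ_i$ is a bijection onto the set of subspaces between $\varepsilon_iZ_{i-1}$ and $\varepsilon_i(Z_{i-1}+X_i)$. The dimensions of these two spaces differ by $m_i$, and every subspace between their reductions lifts. So we can select $2^{m_i}$ submodules $Z_i$ for which the spaces $\overline{\varepsilon_iZ_i}$ are distinct.

This produces $2^{w_p(\lambda)}$ sequences $(Z_1,\dots,Z_l)$. If two of them first differ at step $i$, then their modules $\bar Z_l$ differ, because $\varepsilon_iZ_l=\varepsilon_iZ_i$. The last assertion follows from 2.1. ∎

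**5.3 Lemma.** *For every residue $i$, one has $w_p(\lambda^{\pm i})\le w_p(\lambda)$.*

*Proof.* Let $\mathsf f_i$ be the Chevalley generator that adds $i$-nodes. If $\lambda$ has $a$ addable $i$-nodes, then
$$\mathsf f_i^{(a)}[S^\lambda_\zeta]=q^b[S^{\lambda^{+i}}_\zeta],\qquad \mathsf f_i^{(a+1)}[S^\lambda_\zeta]=0$$
for some $b\in\mathbb Z$.

For a simple module $D$, let $\varphi(D)$ be maximal with $\mathsf f_i^{(\varphi(D))}[D]\ne0$. By [Ka, Lemma 5.1.1], this element again belongs to the dual canonical basis, and distinct $D$ with equal $\varphi(D)$ give distinct elements. Hence $a$ is the largest value of $\varphi$ on the composition factors of $S^\lambda_\zeta$. Up to the common factor $q^b$, the non-zero graded decomposition numbers of $\lambda^{+i}$ are then those of $\lambda$ at the factors with $\varphi(D)=a$.

The proof for $\lambda^{-i}$ is the same, using the generator that removes nodes. ∎

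**5.4 Rouquier blocks.** Call $\lambda$ *Rouquier* if, for $0\le i<p-1$, the number of beads on runner $i+1$ exceeds that on runner $i$ by at least the $p$-weight of $\lambda$. Here beads are counted from a common, sufficiently negative row.

We need one case of the formula of Leclerc–Miyachi [LM] and Chuang–Tan [CT]. Let $\lambda$ be Rouquier, and let $\sigma$ be the partition in its block with $\sigma^{(0)}=\varnothing$, $\sigma^{(1)}=\rho$ and $\sigma^{(i)}=\lambda^{(i)}$ for $i\ge2$. Then $\sigma$ is $p$-regular, and
$$d_{\lambda\sigma}(q)=q^{|\lambda^{(0)}|}\,c^{\rho}_{(\lambda^{(0)})',\,\lambda^{(1)}},$$
where the last factor is a Littlewood–Richardson coefficient. Put $c(\alpha,\beta):=\sum_\rho c^\rho_{\alpha\beta}$. Since the power of $q$ does not depend on $\rho$, we obtain
$$w_p(\lambda)\ge c\bigl((\lambda^{(0)})',\lambda^{(1)}\bigr)\qquad\text{if $\lambda$ is Rouquier.}\tag{5}$$

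## 6 The case of large depth

Put $W:=H_{22}$ if $\lambda$ contains the node $(2,2)$, and $W:=0$ otherwise. When $W$ is large, many primes contribute to $j(\lambda)$. When $W$ is small, we use the prime $2$.

**6.1 Proposition.** *Let $P$ consist of $2$ and the odd primes $p$ for which $S^\lambda_{\mathbb F_p}$ is reducible. Then $W\le C|P|^{4.2}$ for an absolute constant $C$.*

*Proof.* Put $s:=|P|$. It suffices to derive a contradiction from $W\ge s^{4.2}$ when $W$ is large. After conjugating, we may assume $\lambda_2\ge\lambda_2'$. Then
$$Z:=\{H_{2i}:2\le i\le\lambda_2\}$$
is a subset of $\{1,\dots,W\}$ with at least $W/2$ elements. Also $H_{1i}=H_{2i}+g$, where $g:=\lambda_1-\lambda_2+1$.

Let $p\notin P$. By the theorem of Lyle [Ly] and Fayers [Fa], every node lies in a row or a column along which $\nu_p$ of the hook lengths is constant. Either this valuation is constant on each of the first two rows, or it is constant on each of the first $\lambda_2$ columns. In both cases $\nu_p((z+g)/z)$ is independent of $z\in Z$.

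Let $U(m)$ be the largest divisor of $m$ composed of primes in $P$. We have shown that $(z+g)/z$ is a fixed multiple of $U(z+g)/U(z)$ for $z\in Z$. Hence the pairs $(U(z),U(z+g))$, for $z\in Z$, are distinct.

We now use a device of Erdős. From $W$ consecutive positive integers, delete one integer $m_0$ of maximal $p$-adic valuation. Each remaining $m$ has $\nu_p(m)\le\nu_p(m-m_0)$, so the remaining valuations sum to at most $W/(p-1)$. Do this for each $p\in P$, in both $[1,W]$ and $[g+1,g+W]$. We obtain a subset $Z'\subseteq Z$ with $|Z'|\ge W/2-2s$ and
$$\sum_{z\in Z'}\log\bigl(U(z)U(z+g)\bigr)\le2W\sum_{p\in P}\frac{\log p}{p-1}\le\Bigl(\frac2{4.2}+o(1)\Bigr)W\log W .$$
For the last inequality, replace $P$ by the first $s$ primes and use Mertens' estimate.

Only $o(W)$ pairs of positive integers have product at most $W^{0.99}$. So the left side is at least $(0.495-o(1))W\log W$. This is a contradiction, since $2/4.2<0.48$. ∎

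**6.2 Proposition.** *One has $\min(\lambda_1,\lambda_1')\le2w_2(\lambda)+2W$.*

*Proof.* Let $p=2$ and $m:=\min(\lambda_1,\lambda_1')$. We may assume $m\ge2W+2$.

Remove all removable $0$-nodes and then all removable $1$-nodes, and repeat this $W$ times in all. Each round removes every node that was removable at its start. By induction, after $r$ rounds all nodes of original hook length at most $r$ have gone. We therefore reach a hook.

Remove its removable $1$-nodes. The result is a hook $(a+1,1^b)$ with $a$ and $b$ even. Each step shortened the first row and the first column by at most one, so $\min(a,b)\ge m-2W-2$.

Let $\rho^r$ be the staircase $(r,r-1,\dots,1)$ with $a$ nodes appended to its first row and $b$ nodes to its first column. Our hook is $\rho^1$, and $(\rho^r)^{+r}=\rho^{r+1}$. For large even $r$, the partition $\rho^r$ is Rouquier, with $(1^{b/2})$ on runner $0$ and $(a/2)$ on runner $1$. Lemma 5.3, inequality (5) and Pieri's rule give
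$$w_2(\lambda)\ge c\bigl((b/2),(a/2)\bigr)=\min(a,b)/2+1\ge m/2-W. \qquad ∎$$

## 7 The case of a typical partition

For $y\in\mathbb Z$, let $N_\lambda(y)$ be the number of beads of $\lambda$ that are at least $y$. A sequence of partitions $\lambda$ of $n\to\infty$ has *limit shape* $\omega$ if
$$n^{-1/2}N_\lambda(\lfloor y\sqrt n\rfloor)\longrightarrow\omega(y)\qquad\text{for all }y\in\mathbb R .$$
The convergence is then locally uniform, since $N_\lambda$ is $1$-Lipschitz. In this section we prove the following.

**7.1 Theorem.** *Let $p$ be a prime, and let $\omega$ be differentiable. There is a constant $c>0$ such that every sequence with limit shape $\omega$ satisfies $w_p(\lambda)\ge\exp(cn)$ for all large $n$.*

The first step is to follow the shape of $\lambda$ all the way to a Rouquier block. Formula (6) below is an instance of the min-plus description of Demazure products; compare [Pf].

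**7.2 Proposition.** *Let $\lambda$ be a partition of $n$. For $0\le m<p$, put*
$$\theta_m:=\frac{p-m-1/2}{p},\qquad\phi_m(y):=N_\lambda(y)+\theta_my .$$
*There is a Rouquier partition $\lambda^*$, obtained from $\lambda$ by operations $\rho\mapsto\rho^{+i}$, with the following property. For each $m$, after shifting the numbering of the rows of runner $m$, the number $M(X)$ of beads of $\lambda^*$ in rows at least $X$ of that runner satisfies*
$$\Bigl|M(X)+\frac X2-C_m-\min_{|y|\le n}\Bigl(\phi_m(y)+\frac12\Bigl|\frac yp-X\Bigr|\Bigr)\Bigr|\le p\qquad(|X|\le n).$$
*Here $C_m$ does not depend on $X$, and $y$ runs over integers.*

*Proof.* Write $N=N_\lambda$. Adding all addable $i$-nodes replaces $N(x)$, for $x\equiv i\pmod p$, by
$$\min\bigl(N(x-1),\,N(x+1)+1\bigr),$$
and leaves the other values unchanged. This operator commutes with adding constants and with taking minima. Moreover,
$$N(x)=\min_{|y|\le n}\bigl(N(y)+\max(0,y-x)\bigr),$$
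and $\max(0,y-x)$ is the counting function of the bead set $\mathbb Z_{<y}$.

Put $\gamma_i:=2i-p+1$ for $0\le i<p$, and let $T$ be a large integer. Define $\pi(z):=z+pT\gamma_i$ for $z\equiv i\pmod p$. Since $\sum\gamma_i=0$, the permutation $\pi$ belongs to the affine symmetric group. Its generator $s_i$ exchanges $x-1$ and $x$ for all $x\equiv i\pmod p$.

Choose a reduced expression $\pi=s_{i_l}\cdots s_{i_1}$. Let $\lambda^*$ be obtained from $\lambda$ by applying the operations $+i_1,\dots,+i_l$ in turn.

If $s_iv$ is longer than $v$, then $v^{-1}(x-1)<v^{-1}(x)$ for $x\equiv i$. So the operation $+i$ takes the bead set $v(\mathbb Z_{<y})$ to $s_iv(\mathbb Z_{<y})$. It follows that
$$N_{\lambda^*}(x)=\min_{|y|\le n}\bigl(N(y)+\#\{z<y:\pi(z)\ge x\}\bigr).\tag{6}$$

Comparing (6) at $x$ and $x+1$, we see that $x$ is a bead if $\pi^{-1}(x)<-n$, and a hole if $\pi^{-1}(x)\ge n$. Thus runner $i$ is full in the rows less than $T\gamma_i-n$, and empty from row $T\gamma_i+n$ onwards. The $p$-weight of $\lambda^*$ is therefore at most $pn^2$, whereas runner $i+1$ has at least $2T-2n$ more beads than runner $i$. So $\lambda^*$ is Rouquier for large $T$.

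Renumber row $T\gamma_m+X$ of runner $m$ as row $X$. For $|X|\le n$, put $x:=p(T\gamma_m+X)$. The runners $i<m$ contribute nothing to $N_{\lambda^*}(x)$, and each runner $i>m$ contributes a constant minus $X$. On the right side of (6), the integers $z\equiv i$ contribute
$$\max\bigl(0,\ \lceil(y-i)/p\rceil-X+T(\gamma_i-\gamma_m)\bigr).$$
For large $T$ this is zero if $i<m$, and it equals its second argument if $i>m$. Hence, up to a constant and an error of at most $p$,
$$M(X)=\min_{|y|\le n}\Bigl(N(y)+(p-1-m)\frac yp+\max\Bigl(0,\frac yp-X\Bigr)\Bigr).$$
Now use $\max(0,z)=(z+|z|)/2$. ∎

Call a partition *$(L,\epsilon)$-triangular* if it contains every node $(a,b)$ with $a+b\le(1-\epsilon)L$, and no node with $a+b>(1+\epsilon)L$. The dimension count in part (b) of the next lemma is of the kind used in [PPY].

**7.3 Lemma.** *(a) Inserting a row or a column into $\alpha$ or $\beta$ does not decrease $c(\alpha,\beta)$.*

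*(b) There is an $\epsilon>0$ such that, for all large $L$, any two $(L,\epsilon)$-triangular partitions satisfy $c(\alpha,\beta)\ge\exp(L^2/4)$.*

*Proof.* (a) Shift the first $r$ rows of a Littlewood–Richardson tableau of shape $\rho/\alpha$ one place to the right. This gives a Littlewood–Richardson tableau with the same content and with inner shape $\alpha+(1^r)$, and the map is injective. The other cases follow from $c(\alpha,\beta)=c(\beta,\alpha)=c(\alpha',\beta')$.

(b) Put $s:=|\alpha|+|\beta|$, and let $H(\alpha)$ be the product of the hook lengths of $\alpha$. The module induced from $S^\alpha_{\mathbb Q}\otimes S^\beta_{\mathbb Q}$ has dimension $s!/(H(\alpha)H(\beta))$. Each of its simple constituents has dimension at most $\sqrt{s!}$. Hence
$$c(\alpha,\beta)\ge\frac{\sqrt{s!}}{H(\alpha)H(\beta)}.$$

Below, $o(1)$ refers to $L\to\infty$ followed by $\epsilon\to0$. Since $s=(1+o(1))L^2$, Stirling's formula gives
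$$\log\sqrt{s!}=s\log L-(\tfrac12+o(1))L^2 .$$
The hook length of $(a,b)$ is at most $2((1+\epsilon)L-a-b)+1$. Use this bound for $a+b\le(1-\epsilon)L$, and the bound $3L$ for the remaining $O(\epsilon L^2)$ nodes. Since
$$\iint_{x,y\ge0,\ x+y\le1}\log\bigl(2(1-x-y)\bigr)\,dx\,dy=\tfrac12\log2-\tfrac34,$$
we obtain $\log H(\alpha)\le|\alpha|\log L+(\frac12\log2-\frac34+o(1))L^2$, and likewise for $\beta$. Therefore $\log c(\alpha,\beta)\ge(1-\log2-o(1))L^2$. As $1-\log2>1/4$, the claim follows. ∎

*Proof of Theorem 7.1.* Take $\epsilon$ from Lemma 7.3, and let $m\in\{0,1\}$. We have $N_\lambda(y)\ge\max(0,-y)$ and $N_\lambda(0)\le\sqrt n$. Hence $\phi_m(y)\ge|y|/(2p)$, and $\phi_m$ attains its minimum in $|y|\le2p\sqrt n$. It follows that $\omega(y)+\theta_my$ has a global minimum, say at $y_m$, and that its value is the limit of $n^{-1/2}\min\phi_m$.

The derivative of $\omega(y)+\theta_my$ vanishes at $y_m$. So there is an $\eta>0$, depending only on $\omega$ and $p$, such that for both values of $m$ this function exceeds its minimum by at most $\epsilon\eta/4$ on $|y-y_m|\le2p\eta$. Put
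$$L:=\lfloor\eta\sqrt n\rfloor,\qquad X_0:=\lfloor y_m\sqrt n/p\rfloor-L .$$
For $X_0\le X\le X_0+2L$, the minimum in Proposition 7.2 lies between $\min\phi_m$ and $\phi_m(pX)$. Thus, for large $n$, the function $\psi(X):=M(X)+X/2$ varies by at most $\epsilon L/2$ on this interval.

Let $\alpha^m$ be the partition described by the beads and holes in rows $X_0,\dots,X_0+2L-1$ of runner $m$ of $\lambda^*$. The vertices $(a,b)$ of its boundary path are given by
$$a=M(X)-M(X_0+2L),\qquad b=X-X_0-M(X_0)+M(X),$$
for $X_0\le X\le X_0+2L$. They satisfy
$$|a+b-L|=|2\psi(X)-\psi(X_0)-\psi(X_0+2L)|\le\epsilon L .$$
So $\alpha^m$ is $(L,\epsilon)$-triangular, as is its conjugate.

The whole runner is recovered from this segment by inserting beads and holes. Hence $(\lambda^*)^{(m)}$ is obtained from $\alpha^m$ by inserting rows and columns. Lemma 5.3, inequality (5) and Lemma 7.3 now give
$$w_p(\lambda)\ge w_p(\lambda^*)\ge c\bigl((\alpha^0)',\alpha^1\bigr)\ge\exp(L^2/4).$$
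The theorem follows with $c=\eta^2/5$. ∎

## 8 Proofs of the main results

*Proof of Theorem 1.1.* Part (a) is Proposition 4.1.

By Propositions 3.1, 4.4 and 4.8, every $t\in\mathbb Z_p$ is the centre of a ball with the following property, for the integers $n>4k$ that it contains. If $t$ is not one of the $c_i$, then $h_p(\mu[n])$ is constant. If $t=c_i$, then $h_p(\mu[n])=a_i\nu_p(n-c_i)+b_i$ with $a_i\ge1$. Note that $n\ne c_i$, since $c_i<2k$.

Finitely many of these balls, including those centred at the $c_i$, cover $\mathbb Z_p$. Choose $N$ so that each of them is a union of residue classes modulo $p^N$. This proves (b), because $\nu_p(n-c_i)$ is constant on any class not containing $c_i$.

By (b), the ratio of $h_p(\mu[n])$ to $\prod_i(1+\nu_p(n-c_i))$ is bounded above and below by positive constants for each $p$. By (a), it equals $1$ for $p>k$. Taking the product over all primes gives (c). ∎

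*Proof of Theorem 1.2.* Assume $\lambda_1\ge\lambda_1'$, and put $J:=1+\log_2j(\lambda)$. By 2.1, each odd prime in the set $P$ of Proposition 6.1 has $h_p(\lambda)\ge2$. Hence $|P|\le J$, and $W\le CJ^{4.2}$. Proposition 5.2 gives $w_2(\lambda)\le J$.

At most $W^2$ nodes lie outside the first row and the first column. By Proposition 6.2,
$$k\le\lambda_1'+W^2\le2J+2W+W^2\le C'J^{8.4}$$
for an absolute constant $C'$. The theorem follows. ∎

*Proof of Corollary 1.3.* If $j$ is bounded on $\mathcal X$, then so is the depth, by Theorem 1.2. If the depth is bounded, then, apart from one-row partitions and finitely many exceptions, $\mathcal X$ lies in finitely many of the families of Theorem 1.1. Part (c) of that theorem gives both implications. ∎

*Proof of Theorem 1.4.* The upper bound follows from Lemma 2.2 and Stirling's formula.

For both measures, the rescaled functions $N_\lambda$ converge in probability. For the uniform measure the limit is
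$$\omega(y)=\frac{\sqrt6}{\pi}\log\bigl(1+e^{-\pi y/\sqrt6}\bigr),$$
by [Ve]. For Plancherel measure it is $\omega(y)=(\Omega(y)-y)/2$, by [LS] and [VK], where
$$\Omega(y)=\frac2\pi\Bigl(y\arcsin\frac y2+\sqrt{4-y^2}\Bigr)\quad(|y|\le2),\qquad\Omega(y)=|y|\quad(|y|\ge2).$$
Both limits are differentiable on $\mathbb R$.

We can therefore choose sets of partitions of $n$, of probability tending to $1$, such that every sequence selected from them has limit shape $\omega$. By Theorem 7.1, $w_p(\lambda)\ge\exp(cn)$ on these sets for all large $n$. After decreasing $c$, Proposition 5.2 gives the lower bounds for both lattices and submodules. ∎
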